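# Counting and certifying the Regge poles of a Kerr black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We turn the phase-function method for black-hole Regge poles into an exact theory. Let a massless scalar wave have frequency $\omega>0$ and azimuthal number $m$, with $am\le 2Mr_-\omega$. This covers Schwarzschild black holes, and all axisymmetric and counter-rotating Kerr waves, at every frequency. We prove that all Regge poles are simple and that an exact quantization rule labels them by $n=0,1,2,\dots$, with none missing and none left over. The proof uses the cross-ratio of four phase-functions, one of which starts at the Cauchy horizon. It also gives two-sided error bounds and a convergence criterion for Newton's method, with constants independent of spin, frequency and overtone. For all other frequencies, including superradiant ones, we prove simplicity in an explicit half-plane that contains all but finitely many poles. For every frequency we count the poles and find the asymptotic form of their positions and residues.

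## I. Introduction

A black hole has two kinds of scattering resonance. Quasinormal modes occur at complex frequency, and Regge poles at real frequency and complex angular momentum. The latter describe waves that circle the hole while leaking away. They were introduced to black-hole physics by Andersson and Thylwe, who placed the Schwarzschild poles in the first quadrant [1], and were later linked to quasinormal ringing [2].

The first Kerr Regge poles were computed by Glampedakis and Andersson [3], who integrated phase-functions and searched for roots with Müller's algorithm. Their approach to quasinormal modes has since been refined [4]. Further Regge poles have been found numerically [5,6] and from high-frequency expansions [7,8], and the connection coefficients have been expressed as instanton series [9]. Rigorous estimates at large complex angular momentum exist for Dirac fields in the presence of a cosmological horizon [10].

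Applications usually assume that the poles are simple, that they form one sequence, and that a root search has missed none. To our knowledge these assumptions have not been proved, even for Schwarzschild. They are not automatic, because the problem is not self-adjoint. Indeed, exceptional points of the Regge spectrum are the subject of a recent preprint [11].

In this work we add a fourth phase-function to the three used in [3], and form their cross-ratio $Z$. Our main result is that, for $am\le2Mr_-\omega$, the region $|Z|<1$ consists of one domain for each overtone, and that $Z$ maps each domain conformally onto the unit disc. Simplicity, completeness of the list and universal error bounds follow. We draw on Hille's method of zero-free lines [12], on continuation around both horizons as in monodromy calculations [13], and on the cross-ratios of exact WKB theory [14].

Section II defines and locates the poles. Section III develops two schemes, Section IV contains the results, and Section V says what remains open. We set $G=c=1$.

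## II. Regge poles: definition and location

Let $0\le a<M$ and $\omega>0$. Negative frequencies follow by complex conjugation and $m\to-m$. The scalar radial equation is

$$\frac{d}{dr}\Big(\Delta\frac{dR}{dr}\Big)+\Big(\frac{K^2}{\Delta}-\lambda\Big)R=0,\qquad K=(r^2+a^2)\omega-am,$$

where $\Delta=(r-r_+)(r-r_-)$, $r_\pm=M\pm b$ and $b=\sqrt{M^2-a^2}$. In the notation of [3], $\lambda=E_{lm}+a^2\omega^2-2am\omega$.

We put $\nu^2=\lambda+1/4$, so that $\nu=l+1/2$ when $a=0$. When $a\neq0$, converting $\lambda$ into a complex $l$ requires a choice of continuation of $E_{lm}$ [5]. The radial problem involves only $\lambda$, and our statements refer to that variable.

With $z=(r-M)/b$ the equation becomes

$$\big((z^2-1)R'\big)'+\Big(\frac{k^2}{z^2-1}-\lambda\Big)R=0,\qquad k=\alpha(z^2-1)+\epsilon z+\tau, \tag{1}$$

$$\alpha=b\omega,\qquad \epsilon=2M\omega,\qquad \tau=\frac{2M^2\omega-am}{b}.$$

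The proofs use only that $\alpha,\epsilon>0$ and that $\tau$ is real. The exponents at $z=1$ are $\pm i\sigma_+$ and those at $z=-1$ are $\pm i\sigma_-$, where

$$\sigma_\pm=\frac{\tau\pm\epsilon}{2}=\frac{2Mr_\pm\omega-am}{2b}.$$

Superradiance means $\sigma_+<0$. The condition $am\le 2Mr_-\omega$ means $\sigma_-\ge0$.

We need four solutions:

$$\begin{aligned}
h&\sim(z-1)^{-i\sigma_+} &&(z\to1),\\
c&\sim(z+1)^{-i\sigma_-} &&(z\to-1),\\
u&\sim z^{-1+i\epsilon}e^{i\alpha z} &&(z\to\infty,\ -\pi<\arg z<2\pi),\\
v&\sim z^{-1-i\epsilon}e^{-i\alpha z} &&(z\to\infty,\ -2\pi<\arg z<\pi).
\end{aligned}\tag{2}$$

Their existence in these sectors is standard [15], and they are entire in $\lambda$. Unless stated otherwise, we continue them through the upper half of the $z$-plane. The Wronskian $[f,g]=(z^2-1)(fg'-f'g)$ is constant, and $[v,u]=2i\alpha$. Writing

$$h=A_{\rm in}v+A_{\rm out}u,$$

we define the **Regge poles** as the zeros of $A_{\rm in}(\lambda)$.

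On the real $z$-axis the flux $J=(z^2-1)\,{\rm Im}(\bar RR')$ satisfies

$$J'={\rm Im}\,\lambda\;|R|^2\qquad(z\ne\pm1). \tag{3}$$

At $z=+\infty$ we have $J_u=\alpha$ and $J_v=-\alpha$. At $z=-\infty$ we have $J_u=\alpha e^{-2\pi\epsilon}$ if $u$ is continued above the horizons, and $J_v=-\alpha e^{-2\pi\epsilon}$ if $v$ is continued below them.

Near a horizon $z_0=\pm1$, put $\sigma=\sigma_\pm$ and write $R\sim A(z-z_0)^{-i\sigma}+B(z-z_0)^{i\sigma}$. Then $J(z_0+0)=2z_0\sigma(|B|^2-|A|^2)$. Passing above $z_0$ multiplies $|A|^2$ by $e^{2\pi\sigma}$ and $|B|^2$ by $e^{-2\pi\sigma}$. Hence

$$\begin{aligned}
J(z_0-0)-e^{2\pi\sigma}J(z_0+0)&=-4z_0\,\sigma\sinh(2\pi\sigma)\,|B|^2,\\
J(z_0-0)-e^{-2\pi\sigma}J(z_0+0)&=-4z_0\,\sigma\sinh(2\pi\sigma)\,|A|^2.
\end{aligned}\tag{4}$$

If $\sigma=0$, then $R\sim A_0+B_0\log(z-z_0)$ and both right-hand sides become $-2\pi z_0|B_0|^2$. In that case "$A=0$" and "$B=0$" both mean that the logarithm is absent. For a passage below $z_0$, replace $\pi$ by $-\pi$.

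**Lemma 1.** *For all parameters, $A_{\rm in}\ne0$ when ${\rm Im}\,\lambda\le0$. Also $A_{\rm out}\neq0$ and $[c,u]\ne0$ when ${\rm Im}\,\lambda\ge0$.*

*Proof.* In each case we follow the flux from $+\infty$ to $-\infty$ and use $\sigma_+-\sigma_-=\epsilon$.

Suppose that $u\propto h$ and ${\rm Im}\,\lambda\le0$. By (3), $J_u$ cannot decrease as we move left along an interval. By (4), $J(1-0)=e^{2\pi\sigma_+}J(1+0)$ and $J(-1-0)\ge e^{-2\pi\sigma_-}J(-1+0)$. Thus $\alpha e^{-2\pi\epsilon}\ge\alpha e^{2\pi\epsilon}$, which is false.

Now let ${\rm Im}\,\lambda\ge0$, so that $J$ cannot increase as we move left. Suppose that $v\propto h$, and pass below the horizons. Then $J(1-0)=e^{-2\pi\sigma_+}J(1+0)$ and $J(-1-0)\le e^{2\pi\sigma_-}J(-1+0)$. This gives $J_v(-\infty)\le-\alpha e^{-2\pi\epsilon}$.

We know that equality holds, so every step was an equality, and $A=0$ at $z=-1$. Therefore $v\,e^{i\alpha z}(z-1)^{i\sigma_+}(z+1)^{-i\sigma_-}$ is entire. By (2) it is $O(1/z)$ in all directions, so it vanishes identically. This is a contradiction.

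Finally suppose that $u\propto c$, and pass above. Then $J(1-0)\le e^{-2\pi\sigma_+}J(1+0)$ and $J(-1-0)=e^{2\pi\sigma_-}J(-1+0)$, so $J_u(-\infty)\le\alpha e^{-2\pi\epsilon}$. Equality forces $A=0$ at $z=1$. The same contradiction follows from $u\,e^{-i\alpha z}(z-1)^{-i\sigma_+}(z+1)^{i\sigma_-}$. ∎

Every Regge pole can thus be taken in the open first quadrant of the $\nu$-plane, and none is cancelled in $A_{\rm out}/A_{\rm in}$. For real $\lambda$, the first assertion is the known real-frequency mode stability of Kerr [16]. A recent proof of that fact which also crosses the horizons is given in [17].

## III. Two exact phase-function schemes

### A. The cross-ratio method

Let $P_f=f'/f$. The functions $P_h,P_u,P_v$ correspond to $P_L,P_+,P_-$ of [3]. We integrate these and $P_c$ to a common point and form

$$Z(\lambda)=\frac{(P_u-P_h)(P_v-P_c)}{(P_v-P_h)(P_u-P_c)}=-\frac{A_{\rm in}\,[c,v]}{A_{\rm out}\,[c,u]}. \tag{5}$$

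This depends neither on the matching point nor on any normalization. By Lemma 1 it is holomorphic for ${\rm Im}\,\lambda\ge0$. Since $[c,h]=A_{\rm in}[c,v]+A_{\rm out}[c,u]$, we also have

$$Z-1=-\frac{[c,h]}{A_{\rm out}\,[c,u]}. \tag{6}$$

**Lemma 2.** *Let $\sigma_-\ge0$. In ${\rm Im}\,\lambda\ge0$, the function $Z$ omits the value $1$, and its zeros are exactly the Regge poles, with multiplicity. For real $\lambda$, $|Z|>1$.*

*Proof.* We have $\sigma_+>0$, so $J_h(1+0)<0$. Also $J_v(1+0)\le-\alpha$. By (3) and (4), both fluxes remain negative down to $z=-1+0$. There $c$ has flux $2\sigma_-\ge0$. Hence $[c,h]$ and $[c,v]$ do not vanish, which proves the first two claims.

Now take $\lambda$ real, so that $J$ is constant on each interval. The flux of $h$ gives $\alpha(|A_{\rm in}|^2-|A_{\rm out}|^2)=2\sigma_+>0$. It remains to show that $|[c,v]|\ge|[c,u]|$.

Put $E=e^{2\pi\sigma_+}$ and $F=e^{2\pi\sigma_-}\ge1$. At $z=-1$ we have $[c,R]=-4i\sigma_-B$, so (4) reads

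$$\kappa\,|[c,R]|^2=J(-\infty)-F\,J(1-0),\qquad \kappa=\frac{\sinh2\pi\sigma_-}{4\sigma_-}. \tag{7}$$

This also holds for $\sigma_-=0$, with $[c,R]=-2B_0$ and $\kappa=\pi/2$.

For $u$ at $z=1$, set $p=2\sigma_+|B|^2$ and $q=2\sigma_+|A|^2$, so that $p-q=\alpha$. Since $v=\bar u$ on $z>1$,

$$J_u(1-0)=p/E-Eq,\qquad J_v(1-0)=q/E-Ep.$$

On $z<-1$ the flux is a Hermitian form whose Gram determinant in the basis $u,v$ is $-|[u,v]|^2/4=-\alpha^2$. Thus $J_uJ_v\ge-\alpha^2$ there. As $J_u(-\infty)=\alpha F/E$, we get $J_v(-\infty)\ge-\alpha E/F$. Substituting in (7),

$$\kappa|[c,u]|^2=Fq\,(E-E^{-1}),\qquad \kappa|[c,v]|^2\ge Fq\,(E-E^{-1})+\alpha E\,(F-F^{-1}).$$

The last term is non-negative. ∎

### B. Large angular momentum

Define

$$\Theta(\nu)=2\nu\log\frac{4\nu}{e\alpha}-\pi(2\epsilon+\tau),\qquad \eta=\frac{\log|\nu|}{|\nu|}.$$

**Lemma 3.** *For all parameters, as $|\nu|\to\infty$ in the closed first quadrant,*

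$$Z-1=e^{-\Theta}\big[1+e^{2\pi i\nu-2\pi\tau}+O(\eta)\big], \tag{8}$$

$$\frac{[c,v]}{[c,u]}=i\,e^{-i\pi\nu}\Big(\frac{2\alpha}{\nu}\Big)^{2i\epsilon}[1+O(\eta)]. \tag{9}$$

*The estimates are uniform in $\arg\nu$ and locally uniform in $(\alpha,\epsilon,\tau)$.*

*Proof.* Put $z=\cosh t$ and $\phi=(\sinh t)^{1/2}R$. Then

$$\frac{d^2\phi}{dt^2}=\Big(\nu^2-W^2-\frac1{4\sinh^2t}\Big)\phi,\qquad W=\frac{k}{\sinh t}, \tag{10}$$

and $[\,\cdot\,,\cdot\,]$ becomes the ordinary Wronskian in $t$. The horizons lie at $t=0$ and $t=i\pi$. We use three matching points:

$$t_0=i\pi/2,\qquad t_1=\pi(1-i)/4,\qquad t_2=t_1+i\pi.$$

All the approximations below hold together with their first derivatives.

*The horizon solutions.* Near $t=0$, the coefficient in (10) is $\nu^2-(\tfrac14+4\sigma_+^2)t^{-2}+O(1)$. Without the bounded term, $\phi_h$ would be a multiple of $t^{1/2}I_{-2i\sigma_+}(\nu t)$. Along a ray from the origin, the Green kernel of this Bessel equation is $O(|\nu|^{-1}e^{|{\rm Re}\,\nu(t-t')|})$. Volterra iteration therefore bounds the effect of the omitted term by $O(1/\nu)$ times the dominant exponential. The same argument applies to $\phi_c$ in the variable $t-i\pi$.

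We now use $I_\mu(x)\sim(2\pi x)^{-1/2}(e^x\pm ie^{\pm i\pi\mu}e^{-x})$, valid for $-\pi/2<\pm\arg x<3\pi/2$. It gives

$$\begin{aligned}
\phi_h&\simeq C_+\big(e^{\nu t}+ie^{2\pi\sigma_+}e^{-\nu t}\big)&&\text{at }t_0,t_1,\\
\phi_c&\simeq C_-\big(e^{\nu t}-ie^{2\pi i\nu-2\pi\sigma_-}e^{-\nu t}\big)&&\text{at }t_0,t_2.
\end{aligned}\tag{11}$$

The errors are $O(1/\nu)$ relative to the larger term. The non-zero factors $C_\pm(\nu)$ will cancel. At $t_1$ and $t_2$ the second terms are exponentially smaller than the first.

*The solutions at infinity.* For $v$, take $j=e^{i\pi/2}$ and the line ${\rm Im}\,t=-\pi/4$. For $u$, take $j=e^{-i\pi/2}$ and the line ${\rm Im}\,t=3\pi/4$. In both cases $X=j\alpha e^t/2$ has argument $\pi/4$. For ${\rm Re}\,t\ge\pi/4$, the coefficient in (10) is $f+O(1)$ with $f=\nu^2+(X+j\epsilon)^2$.

Since $X^2=i|X|^2$ and ${\rm Im}\,\nu^2\ge0$, the modulus $|f|$ is comparable to $|\nu|^2+|X|^2$. To the right of a fixed point, ${\rm Im}f>0$ and hence ${\rm Re}\sqrt f>0$. The Liouville–Green theorem ([15], Ch. 6, Theorem 11.1) therefore applies to the recessive solution. The first two derivatives of $f$ are $O(|f|)$, so the relative error is at most a constant times $\int(|\nu|+|X|)^{-1}|dt|=O(\eta)$.

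Let $s=(\nu^2+X^2)^{1/2}$, so that $\sqrt f=s+j\epsilon X/s+O(1/s)$. Integrating, and fixing the constant by (2), we find

$$\phi=(j\alpha)^{1/2+j\epsilon}\,2^{j\epsilon}\,s^{-1/2}e^{-s}\Big(\frac{\nu+s}{X}\Big)^{\nu}(X+s)^{-j\epsilon}\,[1+O(\eta)].$$

For bounded $t$ this reduces to

$$\phi=N\,e^{-\nu t}[1+O(\eta)],\qquad N=\Big(\frac{j\alpha}{\nu}\Big)^{1/2}\Big(\frac{2j\alpha}{\nu}\Big)^{j\epsilon}\Big(\frac{4\nu}{je\alpha}\Big)^{\nu}. \tag{12}$$

On a bounded path away from the horizons the equation is $\phi_{tt}=(\nu^2+O(1))\phi$. Hence (12) persists as long as ${\rm Re}(\nu t)$ does not increase, in particular when we move left or up. So it holds for $u$ at $t_2$, and for $v$ at both $t_1$ and $t_2$. The two constants satisfy

$$N_vN_u=\frac\alpha\nu\,e^{-\pi\epsilon}\Big(\frac{4\nu}{e\alpha}\Big)^{2\nu},\qquad \frac{N_v}{N_u}=i\,e^{-i\pi\nu}\Big(\frac{2\alpha}\nu\Big)^{2i\epsilon}.$$

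*The Wronskians.* Evaluating at $t_1$ and $t_2$, we obtain, up to factors $1+O(\eta)$,

$$2i\alpha A_{\rm out}=[v,h]=2\nu C_+N_v,\qquad [c,u]=-2\nu C_-N_u,\qquad [c,v]=-2\nu C_-N_v.$$

Evaluating at $t_0$,

$$[c,h]=-2i\nu C_+C_-e^{2\pi\sigma_+}\big[1+e^{2\pi i\nu-2\pi\tau}+O(1/\nu)\big].$$

These give (9) and, through (6), also (8). ∎

Complex conjugation exchanges $u$ and $v$, and propagation along a bounded path costs at most a factor $e^{C|\nu|}$. Thus (12) also shows that, at a fixed $z$, the solutions $u,v$ and their derivatives have order at most $1/2$ as entire functions of $\lambda$.

### C. A scheme that avoids the horizons

The second scheme works at every frequency and uses only the line ${\rm Re}\,r=M$. Let $\check v$ be $v$ continued to $(-1,1)$ from below, and define

$$\mathcal G(\lambda)=-\frac{e^{-2\pi\sigma_+}}{2i\alpha}\,[\check v,u].$$

On the imaginary $z$-axis, $u$ decays upwards and $\check v$ decays downwards. We write $f^*(\lambda)=\overline{f(\bar\lambda)}$.

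**Lemma 4.** *For all parameters,*

$$1+\mathcal G=\alpha\,\frac{1-e^{-4\pi\sigma_+}}{2\sigma_+}\,A_{\rm in}A_{\rm in}^*, \tag{13}$$

*and every zero of $\mathcal G$ has $|{\rm Re}\,\nu|\le\epsilon$.*

Transmission formulae of the form (13) are familiar from monodromy analyses [13]. What we need is the location of the zeros.

*Proof.* Let $\sigma_+\ne0$ and $E=e^{2\pi\sigma_+}$. The solution $h^*=A_{\rm in}^*u+A_{\rm out}^*v$ behaves as $(z-1)^{i\sigma_+}$, and $[h,h^*]=4i\sigma_+$. Write $v=a_1h+a_2h^*$ and $u=b_1h+b_2h^*$. Taking Wronskians gives $a_1=\alpha A_{\rm in}^*/2\sigma_+$ and $b_2=\alpha A_{\rm in}/2\sigma_+$. On $(-1,1)$,

$$\check v=E^{-1}a_1h+Ea_2h^*=Ev-(E-E^{-1})a_1h.$$

Hence $[\check v,u]=2i\alpha E-4i\sigma_+(E-E^{-1})a_1b_2$, which is (13). The case $\sigma_+=0$ follows by continuity.

If $\mathcal G=0$, then (10) has a solution that decays at both ends of the line $t=x+i\pi/2$. On this line

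$$W=\epsilon\tanh x+i(\alpha\cosh x-\tau\,{\rm sech}\,x).$$

Normalize $\int|\phi|^2dx=1$ and integrate by parts:

$$\nu^2=\int W^2|\phi|^2dx-\int\Big(|\phi_x|^2+\frac{|\phi|^2}{4\cosh^2x}\Big)dx.$$

The set $\{w^2:|{\rm Re}\,w|\le\epsilon\}$ is the closed convex region inside a parabola opening to the left. It contains every value of $W^2$, and it is preserved by subtracting positive numbers. So it contains $\nu^2$. ∎

## IV. Results

### A. The complete spectrum

Let $\sigma_-\ge0$, so that $\tau>0$. By Lemma 2, the phase $\Psi=-\log(Z-1)$ is holomorphic in the closed upper half of the $\lambda$-plane. We fix its branch by (8):

$$\Psi=\Theta(\nu)-{\rm Log}\big(1+e^{2\pi i\nu-2\pi\tau}\big)+O(\eta). \tag{14}$$

**Theorem 1.** *Let $0\le a<M$, $\omega>0$ and $am\le2Mr_-\omega$. For each $n=0,1,2,\dots$ the equation*

$$\Psi(\lambda)=(2n+1)\pi i \tag{15}$$

*has exactly one solution $\lambda_n$ in the upper half-plane. These are all the Regge poles, and each is simple. The set $\{{\rm Im}\,\lambda>0,\ |Z|<1\}$ is a disjoint union of domains $D_n\ni\lambda_n$, each of which $Z$ maps conformally onto the unit disc.*

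*Proof.* Since $Z=1+e^{-\Psi}$, the condition $|Z|<1$ is equivalent to ${\rm Re}\,e^\Psi<-1/2$. This holds precisely when $\Psi$ lies in one of the regions

$$V_n=\{w:\ {\rm Re}\,e^w<-\tfrac12,\ \ |{\rm Im}\,w-(2n+1)\pi|<\pi/2\},\qquad n\in\mathbb Z.$$

The map $w\mapsto1+e^{-w}$ takes each $V_n$ conformally onto the unit disc. Fix $w\in V_n$. We count the zeros of $\Psi-w$ in the upper half of the disc $|\lambda+1/4|<\rho^2$, for large $\rho$.

The half-line $w+[0,\infty)$ lies in $V_n$, and $|Z|>1$ on the real axis. Hence $\Psi-w$ avoids $[0,\infty)$ for real $\lambda$, and has there a continuous argument with values in $(0,2\pi)$.

On the semicircle, (14) gives $\Psi-w=2\nu\log\rho\,[1+o(1)]$. The argument therefore increases by $\pi/2+o(1)$ along the semicircle. It equals $\pi/2+o(1)$ at the left end of the diameter, where $\nu=i\rho$.

At the right end of the diameter, ${\rm Re}\,\Psi\to+\infty$ and $|{\rm Im}\,\Psi|\le\arcsin e^{-2\pi\tau}+o(1)<\pi/2$. If $n\ge0$, then ${\rm Im}(\Psi-w)<0$ there, and the argument tends to $2\pi$. If $n<0$, it tends to $0$.

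The total change of argument is thus $2\pi$ for $n\ge0$ and zero for $n<0$. So $\Psi$ takes each value in $V_n$ exactly once, counting multiplicity, if $n\ge0$, and never if $n<0$. Put $D_n=\Psi^{-1}(V_n)$. Lemmas 1 and 2 identify the Regge poles with the zeros of $Z$. ∎

The phase $\Psi$ is continuous in the parameters. By the implicit function theorem, each $\lambda_n$ is therefore real-analytic in $\omega$ and $a$ throughout this range, and no two ever coincide. In particular, the massless scalar Regge spectrum of Schwarzschild has no exceptional point at any real non-zero frequency.

### B. Error bounds

We use three classical facts [18] about a function $g(\xi)=\xi+\cdots$ that is univalent in the unit disc:

- $(1-|\xi|)/(1+|\xi|)\le|\xi g'/g|\le(1+|\xi|)/(1-|\xi|)$.
- The image of $g$ contains the disc of radius $1/4$.
- The Taylor coefficients of $g^{-1}$ are bounded in modulus by those of $\mathcal K(y)=(1-2y-\sqrt{1-4y})/2y=y+2y^2+5y^3+\cdots$ (Löwner's theorem).

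**Theorem 2.** *Under the hypotheses of Theorem 1, let ${\rm Im}\,\lambda>0$ and $\varrho=|Z(\lambda)|<1$. Then $\lambda$ lies in some $D_n$, and*

$$\frac{1-\varrho}{1+\varrho}\,\Big|\frac{Z}{dZ/d\lambda}\Big|\ \le\ |\lambda-\lambda_n|\ \le\ \frac{1+\varrho}{1-\varrho}\,\Big|\frac{Z}{dZ/d\lambda}\Big|. \tag{16}$$

*If $\varrho\le1/6$, Newton's iteration for $Z=0$ stays in $D_n$ and converges to $\lambda_n$, with $|Z_{\rm new}|\le5|Z|^2$ at every step.*

*Proof.* Let $g$ be the inverse of $Z$ on $D_n$, and put $\zeta=Z(\lambda)$. The Newton correction is $-\zeta g'(\zeta)$. The first fact, applied to $(g-\lambda_n)/g'(0)$, gives (16).

Next consider the normalized univalent function

$$\tilde g(\xi)=\frac{g\big((\xi+\zeta)/(1+\bar\zeta\xi)\big)-g(\zeta)}{(1-\varrho^2)\,g'(\zeta)}.$$

The Newton iterate corresponds to $\tilde g(\xi)=-\zeta/(1-\varrho^2)$. This value has modulus $y=\varrho/(1-\varrho^2)<1/4$, so it is attained and the iterate lies in $D_n$. Löwner's theorem gives $|\xi|\le\mathcal K(y)$ and $|\xi+\zeta|\le\mathcal K(y)-\varrho$. Therefore

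$$|Z_{\rm new}|\le\frac{\mathcal K(y)-\varrho}{1-\varrho\,\mathcal K(y)}.$$

The right side is a power series in $\varrho$ with non-negative coefficients, beginning with $2\varrho^2$. At $\varrho=1/6$ we have $\mathcal K=(23-\sqrt{385})/12<0.282$, and the right side is less than $5/36$. Hence it is at most $5\varrho^2\le5\varrho/6$ for all $\varrho\le1/6$. ∎

A single value with $|Z|<1$ thus proves that a pole exists, and one derivative encloses it. The constants do not deteriorate for high overtones or as $a\to M$.

### C. Arbitrary frequency

**Theorem 3.** *Let $0\le a<M$ and $\omega>0$, with $m$ arbitrary. In the half-plane ${\rm Re}\,\nu>2M\omega$, the function $\Phi=\log\mathcal G$, taken real on the real axis, is univalent. The Regge poles there are simple. They are exactly the solutions of $\Phi(\nu)=(2n+1)\pi i$ with $n\ge0$, and there is at most one for each $n$.*

*If at some point of the half-plane the quantity $\delta=|\Phi-(2n+1)\pi i|/|d\Phi/d\nu|$ is at most $({\rm Re}\,\nu-2M\omega)/4$, then this solution exists and lies within $2\delta$ of that point.*

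*Proof.* By (13), $\mathcal G$ is real for real $\nu$. It tends to $+\infty$ as $\nu\to+\infty$, since $|A_{\rm out}|\to\infty$ by the proof of Lemma 3, while $|A_{\rm in}|^2-|A_{\rm out}|^2$ is constant. Its order in $\nu^2$ is at most $1/2$. Hadamard's theorem therefore gives a non-empty sum over its zeros $\pm\mu_k$:

$$\frac{d\Phi}{d\nu}=\sum_k\Big(\frac1{\nu-\mu_k}+\frac1{\nu+\mu_k}\Big).$$

By Lemma 4, every term has positive real part when ${\rm Re}\,\nu>\epsilon$. Integrating along segments shows that $\Phi$ is injective and that ${\rm Im}\,\Phi$ has the sign of ${\rm Im}\,\nu$. By (13) and Lemma 1, the zeros of $1+\mathcal G$ with ${\rm Im}\,\nu>0$ are those of $A_{\rm in}$, with multiplicity. This proves the first part.

For the second, let $d={\rm Re}\,\nu-\epsilon$ and parametrize the half-plane by $\nu+2d\xi/(1-\xi)$, with $|\xi|<1$. After normalizing $\Phi$ as a function of $\xi$, the required value has modulus $y=\delta/2d\le1/8$. It is attained with $|\xi|\le\mathcal K(y)\le1.4y$, and then $2d|\xi|/(1-|\xi|)\le2\delta$. ∎

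Let $r_n$ denote the residue in $\nu$ of $\mathcal S=e^{i\pi(\nu+1/2)}A_{\rm out}/A_{\rm in}$. For $a=0$ this is the usual scattering matrix element, up to a constant phase.

**Theorem 4.** *Let $0\le a<M$ and $\omega>0$, with $m$ arbitrary. For every large integer $N$, exactly $N$ Regge poles, counted with multiplicity, satisfy $|\nu\log(4\nu/e\alpha)|<\pi N$. The others are simple and are given, for $n\ge N$, by*

$$\nu_n=\frac{\zeta_n}{W_0(4\zeta_n/e\alpha)}+O\Big(\frac{\log n}{n}\Big),\qquad \zeta_n=\pi\Big(\epsilon+\frac\tau2\Big)+i\pi\Big(n+\frac12\Big), \tag{17}$$

$$r_n=\frac{(2\alpha/\nu_n)^{2i\epsilon}}{2\log(4\nu_n/\alpha)}\Big[1+O\Big(\frac{\log^2n}{n}\Big)\Big]. \tag{18}$$

*Here $W_0$ is the principal Lambert function. When Theorem 1 applies, $n$ is the label in (15).*

*Proof.* By (9), the large zeros of $Z$ and $A_{\rm in}$ agree. At such a zero, (8) shows that ${\rm Re}\,\Theta$ is bounded above. This forces ${\rm Re}\,\nu=O(|\nu|/\log|\nu|)$. We may therefore work in ${\rm Im}\,\nu\ge|\nu|/2$, where $Z-1=e^{-\Theta+O(\eta)}$. The pole condition becomes

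$$\Theta(\nu)+O(\eta)=(2n+1)\pi i.$$

The derivative $d\Theta/d\nu=2\log(4\nu/\alpha)$ has positive real part in the convex set ${\rm Im}\,\nu>\alpha/4$, so $\Theta$ is injective there. Without the error term, the solution is the first term of (17). Its real and imaginary parts are asymptotic to

$$\frac{\pi^2n}{2\log^2n}\qquad\text{and}\qquad\frac{\pi n}{\log n}. \tag{19}$$

For large $n$, the unit disc around it therefore lies in the quadrant. Rouché's theorem gives exactly one simple zero, displaced by $O(\eta/\log n)$. This proves (17).

By Cauchy's estimate, $dZ/d\nu=d\Theta/d\nu+O(\eta)$ at the pole. Then (18) follows from (5) and (9).

For the count, increase $\tau$ continuously until $\tau\ge\epsilon$, keeping $\alpha$ and $\epsilon$ fixed. The estimates are uniform along this path, and the large poles satisfy $|\nu\log(4\nu/e\alpha)|=\pi(n+\frac12)+o(1)$. So none crosses the curve on which this modulus equals $\pi N$. By Lemma 1, none crosses the axes. The enclosed number is therefore constant, and at the end of the path Theorem 1 shows that it is $N$. ∎

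By (19), Theorem 3 covers all but finitely many poles. The growth law in (17) has a classical analogue for the zeros of Hankel functions [19].

For Schwarzschild scattering, the pole contribution to the amplitude is [1,6]

$$f_P(\theta)=-\frac{i\pi}{\omega}\sum_{n\ge0}\frac{\nu_nr_n}{\cos\pi\nu_n}P_{\nu_n-1/2}(-\cos\theta).$$

Theorem 1 justifies the use of simple poles in this sum. The Mehler–Dirichlet integral gives $|P_{\nu-1/2}(-\cos\theta)|\le e^{(\pi-\theta){\rm Im}\,\nu}P_{-1/2}(-\cos\theta)$. By (18), the $n$th term is then $O(n\,e^{-\theta\,{\rm Im}\,\nu_n})$. By (19), the series converges absolutely and uniformly on $\theta_0\le\theta\le\pi$, for every $\theta_0>0$ and every $\omega>0$.

### D. Extreme rotation

**Theorem 5.** *If $a=M$ and $\omega>\max(0,m/2M)$, every Regge pole is simple.*

*Proof.* Put $K_0=2M^2\omega-Mm>0$, $\gamma=\sqrt{\omega K_0}$, $r-M=\sqrt{K_0/\omega}\,e^t$ and $R=e^{-t/2}\phi$. The radial equation becomes

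$$\phi_{tt}+\big[(\epsilon+2\gamma\cosh t)^2-\nu^2\big]\phi=0.$$

The outgoing solution is $\phi_u\sim e^{(-1/2+i\epsilon)t}\exp(i\gamma e^t)$. The other two are $\phi_v=\phi_u^*$ and $\phi_h(t)=\phi_u(-t)$. Applying the reflection $t\to-t$ twice gives

$$A_{\rm out}^*=-A_{\rm out},\qquad A_{\rm in}A_{\rm in}^*=1-A_{\rm out}^2. \tag{20}$$

On the lines ${\rm Im}\,t=0$ and ${\rm Im}\,t=-\pi$, the flux ${\rm Im}(\bar\phi\phi_t)$ has derivative ${\rm Im}\,\lambda\,|\phi|^2$. At a pole it passes from negative to positive along the real line, so ${\rm Im}\,\lambda>0$.

Suppose that $A_{\rm out}=0$ with ${\rm Im}\,\lambda>0$. On the first line, the flux of $\phi_h$ increases from $-\gamma$ to $-\gamma|A_{\rm in}|^2$, so $|A_{\rm in}|<1$. On the second, it increases from $\gamma e^{-2\pi\epsilon}$ to $\gamma e^{-2\pi\epsilon}|A_{\rm in}|^2$, so $|A_{\rm in}|>1$. This contradiction and (20) show that $A_{\rm out}$ has only real zeros.

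The estimate (12) applies with $\alpha=2\gamma$, so $A_{\rm out}$ has order at most $1/2$. If a pole exists, $A_{\rm out}$ is not constant, since it is $\pm1$ at the pole and imaginary on the real axis. By Hadamard's theorem, its logarithmic derivative then has negative imaginary part for ${\rm Im}\,\lambda>0$. Hence the zeros of $1-A_{\rm out}^2$ there are simple, and (20) completes the proof. ∎

## V. Concluding remarks

One further integration, started at the Cauchy horizon, changes the phase-function search of [3] into an exact description of the Regge spectrum. For $am\le2Mr_-\omega$, every pole is simple, has a unique overtone number, and can be enclosed by the universal bound (16). At all other frequencies we have an exact count, the asymptotic positions and residues, and a certified scheme in the half-plane ${\rm Re}\,\nu>2M\omega$.

The results have three limitations.

- For co-rotating waves with $am>2Mr_-\omega$, we have not proved simplicity of the finitely many poles that may lie in ${\rm Re}\,\nu\le2M\omega$.
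- The error bounds concern the exact functions $Z$ and $\Phi$. An implementation must add its own integration error.
- The flux argument needs real coefficients in (1), so it does not yet cover complex frequencies or fields with spin.
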